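\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Ground states for sums of powers in the plane]{Exact multiplicity of ground states for sums of focusing powers in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\in\mathbb N$ we find a sum $g$ of $k$ powers with positive coefficients such that
$$\Delta u-u+g(u)=0,\quad x\in\RR^2,$$
has exactly $2^k-1$ ground states, and we compute their Morse indices. In particular uniqueness fails in the plane for $g=u^p+\lambda u^q$. For large $p$ the threshold for this failure is $q-p\sim\sqrt{8p}$. We also construct an entire $g$ with nonnegative coefficients and Trudinger--Moser subcritical growth for which there are infinitely many ground states.
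\end{abstract}

\maketitle

\section{Introduction and main results}

We count the positive solutions of
\begin{equation}\label{pde}
\Delta u+f(u)=0,\quad x\in\RR^2,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
where $f(u)=-u+g(u)$ and $g$ is a sum of powers with positive coefficients. Such solutions are radial about some point \cite{gnn,ln}. Up to translations we may therefore study
\begin{equation}\label{rad}
u''+\frac1r u'+f(u)=0,\quad u>0,\qquad u'(0)=0,\quad \lim_{r\to\infty}u(r)=0.
\end{equation}
A solution of \eqref{rad} is called a \emph{ground state}, whether or not it has least energy, and $u(0)$ is its \emph{height}. It is \emph{nondegenerate} if the kernel of $-\Delta-f'(u)$ in $L^2(\RR^2)$ is spanned by the partial derivatives of $u$. Its \emph{index} is the number of negative eigenvalues of this operator.

For a single subcritical power the ground state is unique, by Kwong's theorem \cite{k}. Criteria for more general $f$ are given in \cite{ms,ps,st}, and recent uniqueness results for two powers in \cite{sz}. Uniqueness cannot hold for all sums of two subcritical powers: D\'avila, del Pino and Guerra \cite{dpg} found at least three ground states in $\RR^3$ when one exponent is below $3$ and the other is close to the critical exponent $5$. See \cite{ww} for the critical case, \cite{nn} for earlier examples in balls, and \cite{po} for ground states of index larger than one. The construction in \cite{dpg} depends on the critical exponent, which is absent in the plane. To our knowledge, no example of nonuniqueness for a sum of focusing powers in $\RR^2$ was known.

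Larger numbers of ground states have been obtained with specially designed nonlinearities. In dimensions greater than two, Cort\'azar, Garc\'{\i}a-Huidobro and Herreros \cite{cgh} obtain at least $k$ of them for a piecewise defined $f$ whose magnitude changes abruptly $k-1$ times; see also \cite{cgh0,he}. Their observation that a sudden increase of $f$ creates a new ground state is our starting point. We show that in the plane one high power is enough to produce this effect, that it \emph{doubles} the number of solutions, and that the solutions can be counted exactly.

We begin with two powers.

\begin{theorem}\label{two}
Let $p>1$, let $\alpha_*$ be the height of the ground state for $g=u^p$, and let $a>0$, $a\ne\alpha_*$. For all sufficiently large $q$, problem \eqref{pde} with
$$g(u)=u^p+(u/a)^q$$
has exactly three ground states if $a>\alpha_*$, and exactly one if $a<\alpha_*$. All are nondegenerate. In the first case their indices, in order of increasing height, are $1,2,1$.
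\end{theorem}

With more powers the number of solutions can grow exponentially.

\begin{theorem}\label{many}
Let $k\ge1$ and $p_1>1$. There are odd integers $p_2<\dots<p_k$, larger than $p_1$, and positive numbers $\lambda_2,\dots,\lambda_k$ such that problem \eqref{pde} with
$$g(u)=u^{p_1}+\lambda_2u^{p_2}+\dots+\lambda_ku^{p_k}$$
has exactly $2^k-1$ ground states. All are nondegenerate, and exactly $\binom kj$ of them have index $j$, for $1\le j\le k$.
\end{theorem}

Both theorems follow from a general doubling principle. We use the following assumptions, which hold for finite sums of powers greater than one with positive coefficients, and also for $g=0$.
\begin{enumerate}
\item[$(H_1)$] $f(u)=-u+g(u)$, where $g\in C^1[0,\infty)$, $g(0)=g'(0)=0$, and $g(u)/u$ is nondecreasing.
\item[$(H_2)$] $g'(u)\le C(1+u)^P$ for some $C,P>0$.
\end{enumerate}
For $a>0$ consider the decreasing bijection
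\begin{equation}\label{T}
T:(a,\infty)\to(-\infty,a),\qquad T(\alpha)=\alpha\Bigl(1-2\log\frac\alpha a\Bigr).
\end{equation}

\begin{theorem}\label{double}
Let $f$ satisfy $(H_1)$ and $(H_2)$, and let $a>0$. Suppose that $f$ has exactly $n\ge0$ ground states of height at most $a$, and that they are nondegenerate, with heights $y_1,\dots,y_n<a$ and indices $j_1,\dots,j_n$. Then, for all sufficiently large $q$, the nonlinearity $f(u)+(u/a)^q$ has exactly $2n+1$ ground states, all nondegenerate. As $q\to\infty$ their heights converge to
$$y_i,\qquad T^{-1}(y_i),\qquad T^{-1}(0)=a\sqrt e,$$
and the corresponding indices are $j_i$, $j_i+1$ and $1$.
\end{theorem}

Next we ask how far apart two exponents must be for uniqueness to fail. For large exponents we obtain the sharp answer.

\begin{theorem}\label{sharp}
For every $\eta>0$ there is $p_0$ such that, for $q>p\ge p_0$, problem \eqref{pde} with $g=u^p+\lambda u^q$ has the following properties.
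\begin{enumerate}
\item[i)] If $q-p\le(\sqrt8-\eta)\sqrt p$, it has exactly one ground state for every $\lambda>0$.
\item[ii)] If $q-p\ge(\sqrt8+\eta)\sqrt p$, it has at least three ground states for some $\lambda>0$.
\end{enumerate}
\end{theorem}

Finally, the doubling can be repeated infinitely often with little more than exponential growth.

\begin{theorem}\label{entire}
Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is an odd entire function $g$, with nonnegative Taylor coefficients, $g'(0)=0$ and $g(u)\le e^{u\omega(u)}$ for $u\ge0$, such that for every $j\ge1$ problem \eqref{pde} has infinitely many nondegenerate ground states of index $j$.
\end{theorem}

\noindent{\bf Remark.} The exact counts hold in the stated ranges of the parameters. We do not prove that $2^k-1$ is an upper bound for every sum of $k$ powers.

\medskip

The proofs are by shooting. A solution of the equation with nonlinearity $f(u)+(u/a)^q$ that starts at $\alpha>a$ forms a very narrow spike. It then follows the solution for $f$ that starts at $T(\alpha)$. Thus the new power folds the axis of initial values at $a$, and every height below $a$ is reached twice. The Liouville profile of the spike and the constant $\sqrt e$ are familiar from the planar Lane--Emden problem with large exponent \cite{rw,ag}. The description of a radial solution by its tangent line in the variable $\log r$ goes back to \cite{ap}; see also \cite{mm}.

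Section \ref{prel} contains the basic facts on shooting. In Section \ref{spike} we justify the folding, together with its derivative in $\alpha$. In Section \ref{bounds} we show that no other ground states appear. Theorems \ref{two}--\ref{double} are proved in Section \ref{main}, and Theorems \ref{sharp} and \ref{entire} in Sections \ref{secsharp} and \ref{secentire}. We end with examples and an appendix on some standard facts.

\section{Preliminaries}\label{prel}

Let $f$ satisfy $(H_1)$. We set $f(u)=-u$ for $u<0$ and $F(u)=\int_0^uf$. All powers are extended by zero to $u<0$. For $\alpha\in\RR$ let $u(r,\alpha)$ solve
\begin{equation}\label{ivp}
u''+\frac1ru'+f(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0,
\end{equation}
and let $\varphi=\partial u/\partial\alpha$. The energy $E=\frac12u'^2+F(u)$ satisfies
\begin{equation}\label{energy}
E'=-u'^2/r,\qquad (r^2E)'=2rF(u).
\end{equation}
Let $\cG=\cG(f)$ be the set of heights of ground states, and put
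\begin{align*}
\cN&=\{\alpha>0:\ u(r,\alpha)<0\text{ for some }r\},\\
\cP&=\{\alpha>0:\ u(r,\alpha)>0\text{ and }E(r)<0\text{ for some }r\}.
\end{align*}
The following facts are standard; their proofs are recalled in the Appendix.

\begin{proposition}\label{basic}
i) The sets $\cP$ and $\cN$ are open, and $(0,\infty)$ is the disjoint union of $\cP$, $\cG$ and $\cN$. If $\alpha\in\cG\cup\cN$, then $u'<0$ for $r>0$.

ii) If $\alpha>0$ and $F(\alpha)\ge0$, then $f(\alpha)>0$. If $\alpha>0$ and $f(\alpha)>0$, then $u\le\alpha$.

iii) A ground state is nondegenerate if and only if $\varphi$ is unbounded. Its index is the number of zeros of $\varphi$ in $(0,\infty)$.
\end{proposition}

For $\alpha=0$ we have $u=0$, and $\varphi$ is the Bessel function $I_0$. We therefore regard $0$ as nondegenerate, of index zero.

Fix $\sigma>0$ such that $f'\le-1/2$ on $(-\infty,\sigma]$.

\begin{lemma}\label{cross}
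Let $J$ be an interval and $\rho>0$, and suppose that
\begin{equation}\label{window}
u(\rho,\alpha)<\sigma,\qquad \varphi(\rho,\alpha)\varphi'(\rho,\alpha)>0\qquad\text{for all }\alpha\in J.
\end{equation}
Let $\alpha_0\in J\cap(\cG\cup\{0\})$. Then $\alpha_0$ is nondegenerate and $\varphi(\cdot,\alpha_0)$ has no zero in $[\rho,\infty)$. For every other $\alpha\in J$ there is $R>\rho$ such that $u(\cdot,\alpha)\le\sigma$ on $[\rho,R]$ and
\begin{align*}
u'(R,\alpha)&>0\quad\text{if }(\alpha-\alpha_0)\varphi(\rho,\alpha_0)>0,\\
u(R,\alpha)&<0\quad\text{if }(\alpha-\alpha_0)\varphi(\rho,\alpha_0)<0.
\end{align*}
In particular, $\alpha_0$ is the only point of $\cG\cup\{0\}$ in $J$.
\end{lemma}

\begin{proof}
A solution of $(rz')'=c(r)rz$, with $c\ge1/2$ and $z(\rho),z'(\rho)>0$, increases to infinity. Since $u_0=u(\cdot,\alpha_0)\le\sigma$ on $[\rho,\infty)$, this applies to $\pm\varphi(\cdot,\alpha_0)$. By \eqref{window} it also applies to $\pm(u-u_0)$, as long as $u=u(\cdot,\alpha)\le\sigma$. In the first case $u$ must therefore reach $\sigma$, so it increases somewhere before doing so. In the second case $u<u_0$ on $[\rho,\infty)$ and $u\to-\infty$.
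\end{proof}

\begin{lemma}\label{persist}
Let $y_0\in\cG\cup\{0\}$ be nondegenerate of index $j$, and let $b>y_0$. Take $\sigma<b$ such that $f'\le-3/4$ on $(-\infty,\sigma]$. There is $\rho>0$ such that, for all small $\delta>0$, the interval $I=[y_0-\delta,y_0+\delta]$ has the following properties.

i) Condition \eqref{window} holds on $I$. For $\alpha\in I$ we have $u<b$ on $[0,\rho]$, and $\varphi$ has exactly $j$ zeros in $(0,\rho)$.

ii) If $y_0>0$, every nonlinearity that satisfies $(H_1)$ and is sufficiently close to $f$ in $C^1[0,b]$ has exactly one ground state with height in $I$. It is nondegenerate of index $j$.
\end{lemma}

\begin{proof}
For $\alpha=y_0$ and large $r$, the function $r\varphi\varphi'$ is increasing. It eventually becomes positive, because $\varphi$ is unbounded. This gives $\rho$, and i) follows by continuity.

The properties in i) persist under small perturbations of $f$. So do the inequalities at $r=R$ that Lemma \ref{cross} gives for the two endpoints of $I$. For the perturbed equation one endpoint thus lies in $\cP$ and the other in $\cN$, so $I$ meets $\cG$. Lemma \ref{cross} gives the rest.
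\end{proof}

\section{Analysis of the solutions that start above the level $a$}\label{spike}

Fix $f$ satisfying $(H_1)$ and $(H_2)$, and let
\begin{equation}\label{h}
h(u)=(1-\vartheta)(u/a)^q+\vartheta(u/a)^{(1+\epsilon)q},\qquad 0\le\vartheta\le1,\quad\epsilon\ge0.
\end{equation}
The case $\epsilon>0$ is needed only for Theorem \ref{sharp}. We work along arbitrary sequences of parameters such that
$$q\to\infty,\qquad\epsilon\to0,\qquad a\to a_\infty\in(0,\infty],\qquad a/q\to0,$$
and we omit the index of the sequence. All estimates are uniform in $\vartheta$. Put $\kappa^2=\epsilon^2q$.

From now on $u(r,\alpha)$ and $\varphi$ refer to the nonlinearity $f+h$. We write $v(r,y)$ for the solution of \eqref{ivp} with nonlinearity $f$ and initial value $y$, and $\psi=\partial v/\partial y$. For $\alpha>0$ define $\xi$, $\theta$ and $\tau$ by
$$\xi=\frac\alpha a,\qquad\theta=\frac{\vartheta\,\xi^{(1+\epsilon)q}}{h(\alpha)},\qquad e^{-2\tau}=\frac{q\,h(\alpha)}{\alpha}.$$

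\begin{proposition}\label{fold}
There are $C^1$ functions $Y(\alpha)$, depending on the parameters, with the following properties.

i) Uniformly for $\xi$ in compact subsets of $(1,\infty)$,
\begin{align}
Y(\alpha)&=\alpha\,(1-2\log\xi+o(1)),\label{Y}\\
Y'(\alpha)&=-1-2\log\xi+2\kappa^2\theta(1-\theta)\log\xi+o(1+\kappa^2).\label{Yp}
\end{align}

ii) Suppose that $\xi\to\xi_0\in(1,\infty)$, that $Y(\alpha)\to y\in\RR$, and that $v(\cdot,y)<a_\infty$ on $[0,R]$. Then, in $C^1_{\rm loc}(0,R]$,
$$u(\cdot,\alpha)\to v(\cdot,y),\qquad\frac{\varphi(\cdot,\alpha)-Y'(\alpha)\psi(\cdot,y)}{1+\kappa^2}\to0.$$

iii) If in addition $\epsilon=0$ and $\psi(R,y)\ne0$, then eventually $\varphi(\cdot,\alpha)$ has exactly one more zero in $(0,R)$ than $\psi(\cdot,y)$.
\end{proposition}

We prove this in four steps. Note first that
\begin{equation}\label{der}
\alpha\theta'(\alpha)=\epsilon q\,\theta(1-\theta),\qquad\alpha\tau'(\alpha)=-\tfrac12(q-1+\epsilon q\theta).
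\end{equation}
In the variables $s=\log r-\tau$ and $u=\alpha(1+w/q)$, the equation becomes
\begin{equation}\label{w}
w_{ss}+e^{2s}\Phi(w)=-\frac q\alpha\,r^2f(u),\qquad w(-\infty)=0,
\end{equation}
where
$$\Phi(w)=(1-\theta)(1+w/q)_+^q+\theta(1+w/q)_+^{(1+\epsilon)q}.$$
Since $1+w/q\le e^{w/q}$, for large $q$ we have
\begin{equation}\label{Phi}
\begin{aligned}
\Phi+\Phi'+\Phi''&\le Ce^{5w/6}&&\text{for }w\le1,\\
|\Phi_\theta|&\le C\epsilon\,e^{5w/6}&&\text{for }w\le0.
\end{aligned}
\end{equation}
Locally uniformly, $\Phi$ and $\Phi'$ tend to $e^w$, and $\Phi_\theta/\epsilon\to we^w$ if $\epsilon>0$. The limit problem $W_0''+e^{2s+W_0}=0$, $W_0(-\infty)=0$, is solved by
$$W_0(s)=-2\log(1+e^{2s}/8),\qquad W_0'(\infty)=-4.$$
We also use a linear estimate proved in the Appendix. If $z''+Vz=Q$, where $|V|\le Ce^{-|s|/2}$ and $z,z'$ decay exponentially at $-\infty$, then
\begin{equation}\label{lin}
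|z'(s)|+\frac{|z(s)|}{1+s_+}\le C'\int_{-\infty}^s(1+t_-)|Q(t)|\,dt.
\end{equation}

\begin{lemma}[Step 1]\label{step1}
Let $W(s,\theta)$ solve \eqref{w} with zero right-hand side. There are $C^1$ functions $m(\theta)$ and $d(\theta)$ such that
$$W=d-ms+O(e^{-s/3})\qquad\text{for }s\ge0.$$
The remainder obeys the same bound after applying $\partial_s$, $\partial_s^2$, $\partial_\theta$ or $\partial_s\partial_\theta$. Uniformly in $\theta$,
$$m=4+o(1),\quad d=O(1),\quad m_\theta=-(4+o(1))\epsilon,\quad d_\theta=O(\epsilon).$$
\end{lemma}

\begin{proof}
The function $W$ is concave and decreasing, and it converges to $W_0$ in $C^2$ on every half-line $s\le S$. Fix $S$ with $W_0'(S)<-3$. Then eventually
\begin{equation}\label{decay}
W_s\le-3\ \text{ for }s\ge S,\qquad e^{2s+5W/6}\le Ce^{-|s|/2}\ \text{ for all }s.
\end{equation}
We have $W(s)=-\int_{-\infty}^s(s-t)e^{2t}\Phi(W)\,dt$. This gives the expansion, with
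$$m=\int_\RR e^{2t}\Phi(W)\,dt,\qquad d=\int_\RR te^{2t}\Phi(W)\,dt.$$
Dominated convergence shows that $m\to4$ and $d=O(1)$.

If $\epsilon=0$, nothing depends on $\theta$. Otherwise $Z=W_\theta/\epsilon$ satisfies
$$Z_{ss}+e^{2s}\Phi'(W)Z=-e^{2s}\Phi_\theta(W)/\epsilon.$$
By \eqref{Phi}--\eqref{decay}, $|Z|\le C(1+s_+)$. Hence we may differentiate the integrals above in $\theta$, which gives the remaining bounds on the remainder and $d_\theta=O(\epsilon)$. Moreover, $Z$ converges locally to the solution of
$$Z_0''+e^{2s+W_0}(Z_0+W_0)=0,\qquad Z_0(-\infty)=0,$$
which is $Z_0=\frac12W_0'-W_0$. By dominated convergence, $-m_\theta/\epsilon=Z_s(\infty)\to Z_0'(\infty)=4$.
\end{proof}

The function $\hat u=\alpha(1+W/q)$ is the solution with nonlinearity $h$ alone. Its asymptote is $Y-M\log r$, where we define
$$M(\alpha)=\frac{\alpha m}q,\qquad Y(\alpha)=\alpha\Bigl(1+\frac{d+m\tau}q\Bigr).$$
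Let $\xi$ stay in a compact subset of $(1,\infty)$. Then $\tau=-\frac q2(\log\xi+o(1))$, which gives \eqref{Y}. Also
$$Y'=\frac Y\alpha+\frac1q\bigl(m\,\alpha\tau'+(d_\theta+m_\theta\tau)\,\alpha\theta'\bigr),$$
so \eqref{Yp} follows from \eqref{der} and Lemma \ref{step1}. This proves i). In the same way,
\begin{equation}\label{M}
M=o(1),\qquad M'=O\bigl((1+\kappa^2)/q\bigr).
\end{equation}

Put $r_1=e^{\tau/2}$ and $\hat\varphi=\partial\hat u/\partial\alpha$. We call a quantity \emph{negligible} if it is $O(e^{-cq})$ for some $c>0$. This property survives multiplication by powers of $q$.

\begin{lemma}[Step 2]\label{step2}
On $(0,r_1]$, the functions $u-\hat u$ and $\varphi-\hat\varphi$ and their derivatives in $\log r$ are negligible. At $r=r_1$, up to negligible errors,
$$u=Y-M\log r_1,\quad r_1u'=-M,\quad\varphi=Y'-M'\log r_1,\quad r_1\varphi'=-M'.$$
\end{lemma}

\begin{proof}
The interval corresponds to $s\le s_1=-\tau/2$, where $cq\le s_1\le Cq$. Let $z=w-W$. As long as $|z|\le1$ we have $|u|\le C\alpha$, so $(H_2)$ gives
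$$|f(u)|/\alpha+|f'(u)|\le Cq^P.$$
By \eqref{Phi} and \eqref{decay}, $z_{ss}+Vz=-(q/\alpha)r^2f(u)$ with $|V|\le Ce^{-|s|/2}$. The integral $\int_{-\infty}^{s_1}(1+s_-)r^2\,ds\le Ce^\tau$ is negligible. Thus \eqref{lin} shows that $z$ and $z_s$ are negligible, and the bound $|z|\le1$ holds up to $s_1$.

Next,
\begin{equation}\label{phihat}
\hat\varphi=1+\frac1q\bigl(W+\alpha\theta'W_\theta-\alpha\tau'W_s\bigr)=O(q),
\end{equation}
and $\zeta=\varphi-\hat\varphi$ satisfies
$$\zeta_{ss}+e^{2s}\Phi'(w)\zeta=-e^{2s}\bigl(\Phi'(w)-\Phi'(W)\bigr)\hat\varphi-r^2f'(u)\varphi.$$
As long as $|\zeta|\le1$, the right-hand side is at most $Cqe^{-|s|/2}\sup|z|+Cq^{P+1}r^2$ in absolute value. By \eqref{lin}, $\zeta$ and $\zeta_s$ are negligible as well. The values at $r_1$ follow from Lemma \ref{step1} and $s_1\ge cq$.
\end{proof}

\subsection*{Step 3. Proof of Proposition \ref{fold} ii)}
Write $v=v(\cdot,y)$ and $\psi=\psi(\cdot,y)$. By Lemma \ref{step2}, on $[r_1,R]$ and up to negligible errors,
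\begin{align}
u(r)&=Y-M\log r-\int_{r_1}^rt\log(r/t)\,(f+h)(u)\,dt,\label{intu}\\
\varphi(r)&=Y'-M'\log r-\int_{r_1}^rt\log(r/t)\,(f+h)'(u)\varphi\,dt.\label{intphi}
\end{align}
These identities may be differentiated in $\log r$. The functions $v$ and $\psi$ satisfy the corresponding equations with $0,y,1,0,0,f$ in place of $r_1,Y,Y',M,M',f+h$.

Let $\bar v=v+Y-y-M\log r$. We have
$$\frac{Y-M\log r_1}a\to\xi_0(1-\log\xi_0)<1.$$
Moreover, $v$ is close to $y$ near $r=0$, and $\bar v\to v$ locally uniformly on $(0,R]$. Hence there is $\delta>0$ such that eventually $\bar v\le(1-2\delta)a$ on $[r_1,R]$.

Let $z=u-\bar v$. As long as $|z|\le\min\{1,\delta a\}$, the terms $h(u)$ and $h'(u)$ are negligible and $|u(t)|\le C(1+|\log t|)$. Therefore
$$|z(r)|\le o(1)+C\int_{r_1}^rt(1+|\log t|)^{P+1}\bigl(|z|+|Y-y|+M|\log t|\bigr)\,dt.$$
Gronwall's inequality gives $z\to0$ uniformly on $[r_1,R]$. Differentiating \eqref{intu}, we get $u\to v$ in $C^1_{\rm loc}(0,R]$.

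By \eqref{Yp} and \eqref{M}, $|Y'|+|M'\log r|\le C(1+\kappa^2)$ on $[r_1,R]$. Then \eqref{intphi} gives $|\varphi|\le C(1+\kappa^2)$. The function $\chi=\varphi+M'\log r-Y'\psi$ satisfies
$$\chi(r)=o(1)-\int_{r_1}^rt\log\frac rt\,\Bigl[f'(u)\chi+\bigl(f'(u)-f'(v)\bigr)Y'\psi-f'(u)M'\log t\Bigr]dt.$$
Here $f'(u)\to f'(v)$ pointwise and $|f'(u)|\le C(1+|\log t|)^P$. Dominated convergence and Gronwall's inequality yield
\begin{equation}\label{chi}
\sup_{[r_1,R]}|\varphi+M'\log r-Y'\psi|=o(1+\kappa^2).
\end{equation}
The convergence of the derivatives follows by differentiating \eqref{intphi}.\qed

\subsection*{Step 4. Proof of Proposition \ref{fold} iii)}
Now $\epsilon=0$, and \eqref{phihat} reads
$$\hat\varphi=1+\frac Wq+\frac{q-1}{2q}W_s.$$
On $s\le S$ this converges in $C^1$ to $1+W_0'/2$, which decreases from $1$ to a value below $-1/2$ and has one simple zero. For $s\ge S$, \eqref{decay} gives $\hat\varphi\le-1/4$. By Lemma \ref{step2}, $\varphi$ has exactly one zero in $(0,r_1]$.

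Fix $r_2<\min\{1,R\}$ with $\psi\ge1/2$ on $[0,r_2]$. We have $Y'\to-1-2\log\xi_0$, $M'=m/q>0$ and $M'|\log r_1|\to\log\xi_0$. Hence \eqref{chi} gives $\varphi\le-1/2+o(1)$ on $[r_1,r_2]$. On $[r_2,R]$, $\varphi$ converges in $C^1$ to a nonzero multiple of $\psi$, whose zeros are simple and interior. The count follows.\qed

\section{Bounds for the heights of ground states}\label{bounds}

Proposition \ref{fold} does not cover initial values near $a$ or tending to infinity. For these we use two one-sided estimates.

\begin{lemma}\label{flux}
Let $f$ satisfy $(H_1)$. Let $h$ be any finite sum of powers with positive coefficients and exponents at least $n>1$, and let $H(u)=\int_0^uh$. Suppose that $\alpha>0$ does not belong to $\cP$ for the nonlinearity $f+h$. Put
$$\mu(r)=\int_0^rt\,h(u)\,dt,\qquad e^{-2\tau}=nh(\alpha)/\alpha.$$
As long as $u>0$,
\begin{gather}
\int_0^rtH(u)\,dt\le\frac\alpha n\,\mu(r),\qquad\mu(r)\le\frac{4\alpha}n+\alpha r^2,\label{flux1}\\
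\int_0^r\frac{\mu(t)}t\,dt\le\frac\alpha n\bigl(1+4(\log r-\tau)_+\bigr)+\alpha r^2.\label{flux2}
\end{gather}
\end{lemma}

\begin{proof}
The solution decreases and $H(u)\le uh(u)/n$, which gives the first inequality. Since $f(u)\ge-\alpha$, we have $\mu\le-ru'+\alpha r^2/2$. Hence
$$\frac{\mu^2}2=\int_0^r\mu\,t\,h(u)\,dt\le-\int_0^rt^2\frac d{dt}H(u)\,dt+\frac{\alpha r^2}2\mu\le\frac{2\alpha}n\mu+\frac{\alpha r^2}2\mu.$$
This proves \eqref{flux1}. For \eqref{flux2}, use $\mu(t)\le t^2h(\alpha)/2$ when $t\le e^\tau$, and \eqref{flux1} afterwards.
\end{proof}

\begin{lemma}\label{upper}
Consider sequences of nonlinearities $\tilde f$ satisfying $(H_1)$, of initial values $\alpha>0$, and of numbers $n\to\infty$ and $A>0$, such that
$$\tilde f\bigl(\alpha(1+w/n)\bigr)/A\to e^w\qquad\text{locally uniformly for }w\le0.$$
Put $e^{-2\tau}=nA/\alpha$. For every $\delta\in(0,1)$ there is $S$ such that eventually, as long as $u>0$,
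\begin{equation}\label{up}
u(r)\le\alpha\Bigl(1-\frac{4-\delta}n(\log r-\tau-S)+\frac{r^2}4\Bigr).
\end{equation}
In particular, if $\limsup\tau/n<-1/4$, then eventually $\alpha\in\cN$.
\end{lemma}

\begin{proof}
Since $\tilde f(\alpha)>0$, we have $u\le\alpha$. This gives \eqref{up} for $\log r\le\tau+S$. The function $w=n(u/\alpha-1)$ of $s=\log r-\tau$ converges to $W_0$ in $C^1$ on left half-lines. So for a suitable $S$ we have $-ru'\ge(4-\delta)\alpha/n$ at $s=S$. Integrating $(ru')'\le\alpha r$ twice from this point gives \eqref{up}.

For the last assertion choose $\gamma>1/4$ with $\limsup\tau/n<-\gamma$, and $\delta$ with $(4-\delta)\gamma>1$. The right-hand side of \eqref{up} is eventually negative at $\log r=\tau+\gamma n$.
\end{proof}

\begin{proposition}\label{compact}
In the setting of Section \ref{spike}, let $a\notin\cG(f)$ be fixed. Every sequence of heights $\alpha\in\cG(f+h)$ has a subsequence converging to some $\alpha_0$ such that either
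$$\alpha_0\in\cG(f)\cap(0,a),\qquad\text{or}\qquad\alpha_0>a\ \text{ and }\ T(\alpha_0)\in\cG(f)\cup\{0\}.$$
\end{proposition}

\begin{proof}
Pass to a subsequence with $\alpha\to\alpha_0\in[0,\infty]$. We have $\alpha_0>0$, because $f+h<0$ on a fixed interval $(0,\sigma]$. The ground states are positive and decreasing, with nonnegative energy. If they converge in $C^1_{\rm loc}(0,\infty)$ to some $v(\cdot,y)$ that lies below $a$ for $r>0$, these properties pass to the limit in weak form. By Proposition \ref{basic} it then follows that $y\in\cG(f)\cup\{0\}$. This settles the case $\alpha_0<a$, by continuous dependence.

If $a\sqrt e<\alpha_0\le\infty$, then $(H_2)$ and $h(\alpha)\ge\xi^q$ give $\max_{[0,\alpha]}|f|=o(h(\alpha))$. Lemma \ref{upper} applies with $n=q$ and $A=h(\alpha)$. Since $\limsup\tau/q<-1/4$, it yields $\alpha\in\cN$, a contradiction.

If $a<\alpha_0\le a\sqrt e$, then $Y(\alpha)\to y=T(\alpha_0)<a$. Were $v'(\cdot,y)$ positive somewhere, this would already happen on an interval $[0,R]$ where $v(\cdot,y)<a$, contradicting Proposition \ref{fold} ii). Thus $v(\cdot,y)\le y<a$ everywhere, the convergence holds on $(0,\infty)$, and $y\in\cG(f)\cup\{0\}$.

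It remains to exclude $\alpha_0=a$. In this case $\tau_-=o(q)$, and $f(u)$ is bounded. Since $-ru'=\mu+\int_0^rtf(u)\,dt$, Lemma \ref{flux} gives
$$0\le-ru'\le C(q^{-1}+r^2),\qquad 0\le\alpha-u(r)\le o(1)+Cr^2$$
on bounded intervals. A subsequence thus converges locally uniformly on $[0,\infty)$ to a nonincreasing function $v$ with $v(0)=a$ and $|v'|\le Cr$. Where $v<a$, the convergence is in $C^1_{\rm loc}$ and $v$ solves the equation for $f$.

Suppose that $v=a$ on some interval $[0,\rho]$, $\rho>0$. By \eqref{energy} and \eqref{flux1},
$$0\le\rho^2E(\rho)=2\int_0^\rho t\,(F+H)(u)\,dt\to\rho^2F(a).$$
So $f(a)>0$. But then $-ru'\ge\int_0^rtf(u)\,dt\to f(a)r^2/2$ on $[0,\rho]$, and $v$ cannot be constant there. Hence $v<a$ for $r>0$, and $v=v(\cdot,a)$. This gives $a\in\cG(f)$, contrary to our assumption.
\end{proof}

\section{Proof of the exact multiplicity theorems}\label{main}

In this section $\epsilon=0$, so $h(u)=(u/a)^q$. We still allow $a\to\infty$, for later use.

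Let $y_0\in\cG(f)\cup\{0\}$ be nondegenerate of index $j$, with $y_0<a_\infty$. Fix $b\in(y_0,a_\infty)$, and take $\sigma$, $\rho$ and $I=[y_0-\delta,y_0+\delta]$ from Lemma \ref{persist}. Choose $\xi_1\in(1,\sqrt e)$ with $a_\infty\xi_1(1-2\log\xi_1)>y_0$. By Proposition \ref{fold} i), if $\delta$ is small, then eventually $Y$ maps $[a\xi_1,2a]$ decreasingly onto an interval containing $I$. Let $J\subset[a\xi_1,2a]$ be the preimage of $I$.

\begin{proposition}\label{new}
Eventually $f+h$ has exactly one ground state with height in $J$. It is nondegenerate of index $j+1$.
\end{proposition}

\begin{proof}
For large $q$ we have $(f+h)'\le-1/2$ on $(-\infty,\sigma]$. Apply Proposition \ref{fold} ii) and iii), with $R=\rho$, to arbitrary sequences $\alpha\in J$. Since $Y'\le-1$ on $J$ for large $q$, we find that eventually \eqref{window} holds on $J$ for $f+h$, and that $\varphi$ has exactly $j+1$ zeros in $(0,\rho)$.

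By Lemma \ref{cross} for $f$, one endpoint of $I$ gives a solution with $v'(R)>0$ for some $R$, and the other a solution with $v(R)<0$ for some $R$. In both cases $v<b$ on $[0,R]$. By Proposition \ref{fold} ii), one endpoint of $J$ lies in $\cP$ and the other in $\cN$. Hence $J$ meets $\cG(f+h)$, and Lemma \ref{cross} completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{double}}
Here $a$ is fixed, and $h\to0$ in $C^1[0,b]$ for every $b<a$. By Lemma \ref{persist}, a small fixed neighborhood of each $y_i$ contains exactly one height of a ground state of $f+h$. This ground state is nondegenerate of index $j_i$.

Apply Proposition \ref{new} to $y_0=y_1,\dots,y_n$ and to $y_0=0$. Since $Y\to T$ locally uniformly, each interval $J$ eventually contains a fixed neighborhood of $T^{-1}(y_0)$. For small $\delta$ these intervals are disjoint, and they provide $n+1$ further ground states with the stated indices. By Proposition \ref{compact}, for large $q$ there are no others, and the heights have the stated limits.\qed

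\subsection*{Proof of Theorems \ref{two} and \ref{many}}
For $g=u^p$ the ground state is unique, nondegenerate and of index one \cite{k,cgnt}. Theorem \ref{two} is therefore the case $n=1$ or $n=0$ of Theorem \ref{double}.

For Theorem \ref{many}, start from $g=u^{p_1}$ and apply Theorem \ref{double} $k-1$ times. At each step take $a$ larger than all the heights already obtained, and $q$ a large odd integer. Assumptions $(H_1)$ and $(H_2)$ are preserved. Each step multiplies the polynomial
$$1+\sum_{u\text{ ground state}}z^{\,\operatorname{index}(u)}$$
by $1+z$. It equals $1+z$ at the start, and hence $(1+z)^k$ at the end.\qed

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

It suffices to prove the assertions eventually along any sequence with $p\to\infty$ and $K=q/p\to K_0\in[1,\infty]$, with an arbitrary sequence of values of $\lambda$ in i).

\subsection*{The case $K_0=1$}
Multiplying $u$ by a constant turns $g$ into $(1-\vartheta)u^p+\vartheta u^q$, and the values $\lambda>0$ correspond to the values $\vartheta\in(0,1)$. We are in the setting of Section \ref{spike}, with $f(u)=-u$ and $a=1$, and with $p,q$ in place of $q,(1+\epsilon)q$. Thus $\kappa=(q-p)/\sqrt p$, $v(r,y)=yI_0(r)$, $\psi=I_0$ and $\cG(f)=\emptyset$.

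Let $J=T^{-1}([-\delta,\delta])$ with $\delta>0$ small, and take $\rho=1$, $\sigma=1/2$. The following statements hold eventually, uniformly in $\vartheta$. By Proposition \ref{compact}, all heights of ground states lie in $J$. By Proposition \ref{fold}, the left endpoint of $J$ lies in $\cP$, the right endpoint lies in $\cN$, and $u(1,\alpha)<\sigma$ on $J$. Moreover, on $J$,
\begin{gather}
\bigl(\varphi(1),\varphi'(1)\bigr)=Y'(\alpha)\bigl(I_0(1),I_0'(1)\bigr)+o(1+\kappa^2),\label{s1}\\
Y'(\alpha)=-2+\kappa^2\theta(1-\theta)+\bigl(O(\delta)+o(1)\bigr)(1+\kappa^2).\label{s2}
\end{gather}

Suppose that $\kappa\le\sqrt8-\eta$. Since $\theta(1-\theta)\le1/4$, for small $\delta$ we get $Y'\le-c<0$ on $J$. So \eqref{window} holds on $J$, and there is exactly one ground state. This proves i).

Suppose that $\kappa\ge\sqrt8+\eta$. For $\alpha\in J$ let $\vartheta(\alpha)\in(0,1)$ be the value for which $\theta=1/2$; it depends continuously on $\alpha$. Consider the set of $\alpha\in J$ that belong to $\cP$ for the parameter $\vartheta(\alpha)$, and the analogous set for $\cN$. These sets are disjoint and relatively open, and each contains an endpoint of $J$. Hence some interior point $\alpha_0$ is the height of a ground state for $\vartheta=\vartheta(\alpha_0)$.

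Fix this $\vartheta$. For small $\delta$, \eqref{s1} and \eqref{s2} show that $\varphi(1,\alpha_0)$ and $\varphi'(1,\alpha_0)$ are positive. By Lemma \ref{cross}, points slightly to the left of $\alpha_0$ lie in $\cN$, and points slightly to the right lie in $\cP$. So there is a further ground state on each side of $\alpha_0$.

\subsection*{The case $K_0>1$}
Only ii) is at issue. For a small $\delta>0$ put
$$b=e^{1/2+2\delta},\qquad a=b^{1-1/K},\qquad g(u)=u^p+(u/a)^q.$$
The ratio of the second term of $g$ to the first is $(u/b)^{q-p}$. Consider
$$\alpha_1=e^{1/2+\delta},\qquad\alpha_2=ae^{1/2-2\delta},\qquad\alpha_3=ae^{1/2+\delta}.$$
Then $\log\alpha_2=1-(1/2+2\delta)/K$. For small $\delta$ we have $\alpha_1<b<\alpha_2<\alpha_3$, with ratios bounded away from one.

Lemma \ref{upper} applies at $\alpha_1$ with $n=p$ and $A=\alpha_1^p$, and at $\alpha_2,\alpha_3$ with $n=q$ and $A=(\alpha_i/a)^q$. At $\alpha_1$ and $\alpha_3$ we have $\tau/n\to-1/4-\delta/2$, so these points lie in $\cN$. Small initial values lie in $\cP$. To obtain three ground states it is thus enough to show that $\alpha_2\in\cP$.

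Suppose not, and write $\alpha=\alpha_2$ and $r_*=p^{-1/2}$. Now $\tau/q\to-1/4+\delta$. Let $r=e^{-p\zeta}\le r_*$. As long as $u>0$, inequality \eqref{up} and $u\le\alpha$ give
$$r^2u^p\le\Psi(\zeta)^p,\qquad\Psi(\zeta)=\alpha e^{-2\zeta}\min\{1,\,5\delta+4\zeta/K\}.$$
We claim that, if $\delta$ is small, there is $c>0$ such that eventually $\Psi(\zeta)\le e^{-c(1+\zeta)}$ for all $\zeta\ge0$.

For $\zeta\ge1$ this follows from $\alpha<e$. On $[0,1]$, by continuity in $(\zeta,\delta,1/K)$, it suffices to check that $\Psi<1$ when $\delta=0$ and $K=K_0$. If $K_0=\infty$, then $\Psi=0$. Otherwise
$$\log\Psi\le1-\frac1{2K}-2\zeta+\min\Bigl\{0,\frac{4\zeta}K-1\Bigr\}.$$
The right-hand side attains its maximum over $\zeta\ge0$ at $\zeta=0$ or at $\zeta=K/4$. Its values there are $-1/(2K)$ and $-(K-1)^2/(2K)$, both negative. The claim follows.

Consequently $r^2u^p\le e^{-cp}r^c$, and $\int_0^rt\log(r/t)u^p\,dt=o(1)$. Apply \eqref{flux2} with $f(u)=-u+u^p$, $h(u)=(u/a)^q$ and $n=q$. As long as $u>0$ and $r\le r_*$,
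$$u(r)\ge\alpha-\int_0^r\frac{\mu(t)}t\,dt-\int_0^rt\log(r/t)u^p\,dt\ge4\delta\alpha-o(1).$$
Hence $u\ge\delta$ on $[0,r_*]$. Finally, apply \eqref{flux1} with $f(u)=-u$, $h=g$ and $n=p$. By \eqref{energy},
$$r_*^2E(r_*)=2\int_0^{r_*}tH(u)\,dt-\int_0^{r_*}tu^2\,dt\le\frac{10\alpha^2}{p^2}-\frac{\delta^2}{2p}<0$$
for large $p$. This means that $\alpha\in\cP$, a contradiction.\qed

\section{Proof of Theorem \ref{entire}}\label{secentire}

We construct polynomials $g_0=0,g_1,g_2,\dots$ such that $-u+g_k$ has at least $\binom kj$ nondegenerate ground states of index $j$, for $1\le j\le k$. Given $g_k$, let $b_k\ge k+1$ exceed the heights of the selected ground states. By Lemma \ref{persist} there is $\eta_k>0$ such that the same lower bounds hold for every $g$ as in $(H_1)$ with
$$\|g-g_k\|_{C^1[0,b_k]}<\eta_k.$$

Let $h(u)=(u/a)^q$, where $q$ is the largest odd integer not exceeding $a\,\omega(a/2)$, and let $a\to\infty$. Then $a/q\to0$, and $h\to0$ in $C^1$ on bounded intervals. So the selected ground states of $-u+g_k$ persist for $-u+g_k+h$. By Proposition \ref{new}, each of them, and also the zero solution, gives a further nondegenerate ground state of height greater than $a$, with index increased by one. The new ground states are distinct, because the intervals $I$ can be taken disjoint. Hence $g_{k+1}=g_k+h$ has the required property for large $a$.

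For $0\le u\le a/2$ we have $h(u)\le2^{-q}$. For $u\ge a/2$, the inequality $\log y\le y/e$ gives
$$h(u)\le e^{qu/(ea)}\le e^{u\omega(u)/e}\le e^{-a/4}e^{u\omega(u)}.$$
We may therefore fix $a\ge k+1$ so large that $q\ge3$, that $q$ exceeds the previous exponents, and that
$$h(u)\le2^{-k-1}e^{u\omega(u)}\ \text{ for }u\ge0,\qquad\|h\|_{C^1[0,b_i]}<2^{-k-1}\eta_i\ \text{ for }i\le k.$$
The limit $g=\lim g_k$ is an odd entire function with nonnegative coefficients, and it satisfies the growth bound. It lies within $\eta_k$ of $g_k$ in $C^1[0,b_k]$ for every $k$. Thus it has at least $\binom kj$ nondegenerate ground states of index $j$ for every $k\ge j$.\qed

\section{Examples}

\subsection*{Example 1}
The height of the ground state of the planar cubic equation is $\alpha_*\approx2.21$. By Theorem \ref{two}, for large $q$ the equation
$$\Delta u-u+u^3+(u/3)^q=0$$
has exactly three ground states. Their heights tend to $\alpha_*$, $T^{-1}(\alpha_*)\approx3.66$ and $3\sqrt e\approx4.95$. The first is close to the cubic soliton, the second is that soliton with a spike on top, and the third is a spike alone.

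\subsection*{Example 2}
Every odd number $2n+1$ is the exact number of ground states for some odd polynomial $g$ with nonnegative coefficients. Take $p_1=3$ and $2^k-1\ge n$ in Theorem \ref{many}. Then apply Theorem \ref{double} with a level $a$ that is not a height and exceeds exactly $n$ of the heights.

\subsection*{Example 3}
Let $p$ be large. For $g=u^p+\lambda u^{p+2\sqrt p}$ the ground state is unique for all $\lambda>0$. For $g=u^p+\lambda u^{p+3\sqrt p}$ there are at least three for some $\lambda$, although the ratio of the exponents tends to one.

\subsection*{Example 4}
With $\omega(u)=\log(e+u)$, Theorem \ref{entire} gives an analytic $g$, convex on $[0,\infty)$, that has infinitely many ground states and satisfies $g(u)=o(e^{\beta u^2})$ for every $\beta>0$.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{basic}]
Since $F(u)\ge-u^2/2$, we have $u'^2\le2E(0)+u^2$, so solutions are global. The quotient $f(u)/u$ is nondecreasing and tends to $-1$ at zero. Therefore $F(s)<0$ whenever $s>0$ and $f(s)\le0$. If $\alpha>0$ and $f(\alpha)>0$, then $F(s)>F(\alpha)\ge E$ for $s>\alpha$. This proves ii).

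A solution with $\alpha>0$ that reaches zero does so with $u'<0$, and then decreases to $-\infty$. A positive solution whose energy has become negative can neither reach zero nor tend to zero. Hence $\cP$, $\cG$ and $\cN$ are disjoint, and $\cP$ and $\cN$ are open by continuous dependence.

Let $\alpha>0$ with $\alpha\notin\cP$. Then $F(\alpha)\ge0$, so $u'<0$ for small $r>0$. At a first zero of $u'$ with $u>0$ we would have $f(u)\le0$, and hence $E=F(u)<0$. So $u'<0$ for all $r>0$. If also $\alpha\notin\cN$, then $u$ decreases to a zero $\ell\ge0$ of $f$, and $F(\ell)=\lim E\ge0$. Thus $\ell=0$, which proves i).

For iii), decompose $-\Delta-f'(u)$ into angular Fourier modes. In the first mode $u'$ is a zero eigenfunction of one sign. So this mode is nonnegative, with kernel given by the translations, and the higher modes are positive. In the radial mode the essential spectrum is $[1,\infty)$. Zero is an eigenvalue exactly when $\varphi$ is bounded, in which case $\varphi$ decays exponentially. By Sturm's oscillation theorem, the number of negative eigenvalues is the number of zeros of $\varphi$.
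\end{proof}

\begin{proof}[Proof of \eqref{lin}]
We have $z(s)=\int_{-\infty}^s(s-t)(Q-Vz)\,dt$, and $s-t\le(1+s_+)(1+t_-)$ for $t\le s$. Hence $\bar z=|z|/(1+s_+)$ satisfies
$$\bar z(s)\le\int_{-\infty}^s(1+t_-)|Q|\,dt+\int_{-\infty}^s(1+|t|)\,|V|\,\bar z\,dt.$$
Gronwall's inequality bounds $\bar z$, and $z'=\int_{-\infty}^s(Q-Vz)\,dt$ then bounds $z'$.
\end{proof}

\end{document}
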